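\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\sv}{\operatorname{sv}}
\newcommand{\Ind}{\operatorname{Ind}_p}
\newcommand{\eps}{\varepsilon}

\title{Three-dimensional star flows are multi-singular hyperbolic: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to Bohorquez, da Luz and Jaque, a chain recurrence class is multi-singular hyperbolic when the nearby periodic orbits robustly have a single index, and every star flow on a three-manifold is multi-singular hyperbolic. We prove both statements directly from Liao's estimates for periodic orbits and the closing and connecting lemmas. The structure theory of star flows used in the original argument is replaced by one explicit surgery at a singularity and some elementary distance estimates. The proof also covers the nontrivial classes accumulated by sinks of nearby vector fields, which exist and which the original argument misses.
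\end{abstract}

\section{Introduction}

The star condition asks that all singularities and periodic orbits be hyperbolic, and remain so under $C^1$ perturbations. It came out of the work on the stability conjecture \cite{L1,M2,H}. Without singularities it forces the chain recurrent set to be hyperbolic, by a theorem of Gan and Wen \cite{GW}. With singularities it does not, as the geometric Lorenz attractor \cite{GuW} shows.

Morales, Pacifico and Pujals \cite{MPP} described the Lorenz attractor by a weaker structure, singular hyperbolicity. Shi, Gan and Wen \cite{SGW} established it for those classes of a generic star flow whose singularities share one index. But singularities of different indices can lie in one class of a star flow, already in dimension three \cite{BaMo}, and robustly in dimension five \cite{dL}. Bonatti and da Luz \cite{BdL} introduced multi-singular hyperbolicity to allow for this, and proved that it holds on an open and dense set of star flows. They asked:

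\medskip
\emph{Question. Can the genericity assumption be dropped, at least in dimension three?}
\medskip

The answer given by Bohorquez, da Luz and Jaque \cite{BdLJ} is the following theorem, of which we give a new proof.

\begin{theorem}\label{T.three}
Every star vector field on a closed three-manifold is multi-singular hyperbolic.
\end{theorem}

As in \cite{BdLJ}, there are two steps. Homogeneous classes are multi-singular hyperbolic in any dimension (Theorem~\ref{T.hom}), and in dimension three all classes of a star flow are homogeneous.

Besides Liao's estimates and the classical perturbation lemmas, the proof in \cite{BdLJ} quotes:
\begin{itemize}
\item the Gan--Wen theorem \cite{GW};
\item Crovisier's Hausdorff approximation by periodic orbits \cite{C};
\item the description of the singularities of star flows in \cite{SGW};
\item the hyperbolicity of their ergodic measures \cite{SGW}, which rests on Liao's shadowing lemma;
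\item Liao's theorem on contracting orbits near a singularity \cite{L2,GY}.
\end{itemize}
We use none of these, and we need neither Pliss's lemma nor stable manifolds of nonperiodic orbits. The only perturbation we construct closes an orbit near a singularity by a linear passage of any prescribed long duration (Lemma~\ref{l.surgery}). The index cannot change with the duration, and linear algebra then gives all we need about the singularities. The same surgery, with a packing estimate, controls the sinks.

The sinks deserve a comment. In \cite{BdLJ} it is argued that sinks of vector fields $Y_n\to X$ cannot accumulate on a nontrivial class of $X$. The argument applies Liao's theorem, which concerns one vector field, to the whole sequence. Such accumulation does occur (Remark~\ref{r.loop}); in \cite[Section 3]{SGW} the singularities responsible for it are set aside only under a generic assumption. Much of Section~\ref{S.three} is devoted to this additional case.

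Several ideas below are borrowed. Obtaining domination from periodic orbits and contraction from the ergodic closing lemma is Ma\~n\'e's scheme \cite{M1}, adapted to singular flows in \cite{LGW,SGW,BdL,BdLJ}. The study of a singularity through homoclinic loops and limit directions comes from \cite{MPP,LGW,SGW}, and the second half of Lemma~\ref{l.index} is a short form of an argument in \cite{LGW}; see also \cite{CdLYZ}. Parametrizing passages by their duration is Shilnikov's device. Measuring distances relative to the flow speed is due to Liao \cite{L2}, volume arguments for sinks go back to Pliss \cite{P}, and the use of gaps between passages near a hyperbolic set goes back to Ma\~n\'e \cite{M3}.

Section~\ref{S.prelim} contains the definitions and the quoted results. Section~\ref{S.hom} proves Theorem~\ref{T.hom}, and Section~\ref{S.three} proves Theorem~\ref{T.three}.

\section{Definitions and preliminaries}\label{S.prelim}

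Let $M$ be a closed Riemannian manifold of dimension $d$, and let $X$ be a $C^1$ vector field with flow $\varphi^t$. Neighborhoods of $X$ are taken to be $C^1$ balls. A \emph{critical element} is a singularity or a periodic orbit. The \emph{index} of a hyperbolic periodic orbit is its number of contracting multipliers, and a \emph{sink} is a periodic orbit of index $d-1$.

\begin{defi}
The field $X$ is \emph{star in} an open set $U$ if, for every $Y$ near $X$, the critical elements of $Y$ contained in $U$ are hyperbolic. It is \emph{homogeneous of index $i$ in $U$} if, moreover, the periodic orbits among them all have index $i$. It is a \emph{star vector field} if it is star in $M$.
\end{defi}

Homogeneity in \cite{BdLJ} includes a further condition on the singularities, which we do not need to assume.

An $\eps$-pseudo orbit is a finite string of orbit arcs of duration at least $1$, with jumps smaller than $\eps$. Two points are in the same \emph{chain recurrence class} if each can be reached from the other by $\eps$-pseudo orbits for every $\eps>0$. A class $C$ is \emph{trivial} if it is a single critical element. We use the following basic facts (see \cite{Co}).
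\begin{itemize}
\item[(C1)] The flow restricted to $C$ is chain transitive. So no nonempty proper compact invariant subset of $C$ is asymptotically stable for it.
\item[(C2)] Periodic orbits or homoclinic loops of fields $Y_n\to X$ whose distance to $C$ tends to zero are eventually contained in any given neighborhood of $C$.
\item[(C3)] If $C$ is nontrivial and contains a hyperbolic critical element $\gamma$, then $C$ meets both $W^s(\gamma)\setminus\gamma$ and $W^u(\gamma)\setminus\gamma$.
\end{itemize}

For a line $L\subset T_xM$ put $\cN_L=T_xM/L$. The maps $\psi^t\colon\cN_L\to\cN_{D\varphi^tL}$ induced by $D\varphi^t$ form the \emph{extended linear Poincar\'e flow}. We identify a regular point $x$ with the line $\RR X(x)$, and then write $\psi^t_x$. Note that
\begin{equation}\label{e.area}
\|X(\varphi^tx)\|\,\|\psi^t_x\|\le\|\wedge^2D\varphi^t_x\|\,\|X(x)\|.
\end{equation}

An invariant splitting $\cN=E\oplus F$ over an invariant set of lines is \emph{dominated of index} $\dim E$ if $\|\psi^t|_{E(L)}\|\,\|\psi^{-t}|_{F(D\varphi^tL)}\|$ decays exponentially as $t\to+\infty$, uniformly in $L$. One of the bundles may be zero, as happens over a sink. A dominated splitting of a given index is unique over each orbit. Domination with fixed constants passes to limits of lines and of vector fields, and the bundles converge \cite[Appendix B]{BDV}. We also recall that a continuous linear cocycle over a flow on a compact metric space is uniformly contracting if its Lyapunov exponents are negative for every ergodic measure \cite{S}.

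Let $\sigma$ be a hyperbolic singularity of saddle type, with Lyapunov exponents
$$\lambda_1\le\dots\le\lambda_s<0<\lambda_{s+1}\le\dots\le\lambda_d .$$
Its \emph{saddle value} is $\sv(\sigma)=\lambda_s+\lambda_{s+1}$. Its \emph{periodic index} $\Ind(\sigma)$ is $s$ if $\sv(\sigma)<0$, and $s-1$ if $\sv(\sigma)>0$.

Suppose that the singularities in $C$ are hyperbolic, and let $\sigma$ be one of them. From the splitting of $T_\sigma M$ by Lyapunov exponents, remove the largest strong stable space and the largest strong unstable space whose invariant manifolds meet $C$ only at $\sigma$. The sum of the remaining spaces is the \emph{center space} of $\sigma$. The \emph{extended set} $B(X,C)$ consists of the closure of $\{\RR X(x):x\in C\text{ regular}\}$ and of all lines in the center spaces.

Choose a positive continuous function $g_\sigma$ on $M\setminus\{\sigma\}$, equal to $\|X\|$ near $\sigma$ and to $1$ outside a small neighborhood of $\sigma$. The \emph{reparametrizing cocycle} of $\sigma$ is $h^t_\sigma(x)=g_\sigma(\varphi^tx)/g_\sigma(x)$. It extends continuously to $B(X,C)$, with value $\|D\varphi^t|_L\|$ on the lines at $\sigma$ and value $1$ at the other singularities.

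\begin{defi}[\cite{BdL}]
The class $C$ is \emph{multi-singular hyperbolic} if its singularities are hyperbolic and there are a dominated splitting $\cN=E\oplus F$ over $B(X,C)$ and sets $S_\pm$ of singularities of $C$ such that, with $h^t_\pm=\prod_{\sigma\in S_\pm}h^t_\sigma$, the cocycle $h^t_-\psi^t|_E$ is uniformly contracting and $h^t_+\psi^t|_F$ is uniformly expanding. The field $X$ is multi-singular hyperbolic if all its classes are.
\end{defi}

This structure automatically extends to the maximal invariant set of a small filtrating neighborhood of $C$ \cite{BdL}, so the definition may equally be stated there.

We now state the four classical results that we use.

\begin{lemm}[Liao's estimates \cite{L1}; see also \cite{LGW,SGW}]\label{l.liao}
If $X$ is star in $U$, there are a neighborhood $\cU$ of $X$ and $\eta,T>0$ with the following property. Let $\gamma\subset U$ be a periodic orbit of $Y\in\cU$ of period $\pi\ge T$, with hyperbolic splitting $N^s\oplus N^u$. Then, for $x\in\gamma$ and $t\ge T$,
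$$\|\psi_Y^t|_{N^s(x)}\|\,\|\psi_Y^{-t}|_{N^u(\varphi_Y^tx)}\|\le e^{-2\eta t},\qquad
\prod_{j=0}^{[\pi/T]-1}\|\psi_Y^T|_{N^s(\varphi_Y^{jT}x)}\|\le e^{-\eta\pi}.$$
The second inequality also holds for $N^u$ in reversed time.
\end{lemm}

Taking logarithms and integrating over $x$ gives
\begin{equation}\label{e.liao}
\int_\gamma\log\|\psi_Y^T|_{N^s}\|\,dt\le-\eta T\pi .
\end{equation}

\begin{lemm}[Ergodic closing lemma \cite{M1,W1}]\label{l.ergodic}
An ergodic measure of $X$ that gives no mass to the singularities is a weak-$*$ limit of invariant probability measures on periodic orbits of fields $Y_n\to X$.
\end{lemm}

\begin{lemm}[Connecting lemma for pseudo orbits \cite{BC}; for flows see \cite{SGW,BdL}]\label{l.BC}
Suppose that the critical elements of $X$ are hyperbolic, and let $x,y$ lie in one class $C$. Then there are fields $Y$ arbitrarily close to $X$ with $\varphi^t_Y(x)=y$ for some $t>0$.
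\end{lemm}

Lemma~\ref{l.BC} also applies when $X$ is only star in a neighborhood of $C$. Indeed, by (C2) the critical elements passing close to $C$ are robustly hyperbolic, and a Kupka--Smale perturbation away from $C$ makes the others hyperbolic.

\begin{lemm}[Uniform connecting lemma \cite{H,W2}]\label{l.wen}
Let $z$ be neither singular nor periodic for $X$, and let $\cU$ be a neighborhood of $X$. There are $T_z,\delta_0>0$, $c>1$ and a neighborhood $\cU'$ of $X$ with the following property. Let $Y\in\cU'$ and $0<\delta\le\delta_0$, and let $p,q$ lie outside the tube $\Delta=\varphi_Y^{[0,T_z]}(B(z,\delta))$. If the forward $Y$-orbit of $p$ and the backward $Y$-orbit of $q$ meet $B(z,\delta/c)$, then $q$ is on the forward orbit of $p$ for some field in $\cU$ equal to $Y$ outside $\Delta$.
\end{lemm}

The last two lemmas have a well-known consequence.

\begin{coro}\label{c.loop}
Let $X$ be star in a neighborhood of $C$, let $\sigma\in C$ be a singularity, and let $W$ be its stable manifold or one of its strong stable manifolds. Let $a\in W\cap C$ and $b\in W^u(\sigma)\cap C$ be regular points. Then fields arbitrarily close to $X$ have a homoclinic orbit that lies in the continuation of $W$ and passes arbitrarily close to $b$.
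\end{coro}

\begin{proof}
We may assume that $a$ and $b$ are on different orbits. Given $\cU$, apply Lemma~\ref{l.wen} at $a$ to get $\cU'$, and then at $b$, starting from $\cU'$, to get $\cU''$. Take both tubes so thin that they miss the compact set
$$\varphi^{(-\infty,-1]}(b)\cup\{\sigma\}\cup\varphi^{[T_a+1,\infty)}(a),$$
and that the tube at $b$ misses the whole forward orbit of $a$. Lemma~\ref{l.BC} gives $Y\in\cU''$, as close to $X$ as we wish, with an orbit from $b$ to $a$. The continuations of $W^u(\sigma)$ and $W$ contain points $b'$ near $\varphi^{-1}(b)$ and $a'$ near $\varphi^{T_a+1}(a)$ whose backward and forward orbits, respectively, miss the tubes. A perturbation in the tube at $b$ joins $b'$ to $a$. A second one, in the tube at $a$, joins $b'$ to $a'$.
\end{proof}

\section{From homogeneity to multi-singular hyperbolicity}\label{S.hom}

In this section we prove the following result, in any dimension.

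\begin{theorem}\label{T.hom}
If $X$ is homogeneous in a neighborhood of a chain recurrence class $C$, then $C$ is multi-singular hyperbolic.
\end{theorem}

From now on $X$ is star in a neighborhood $U$ of $C$, chosen so that all singularities in $\overline U$ belong to $C$. All periodic orbits considered lie in $U$, and $\cU$ is a small neighborhood of $X$ satisfying Lemma~\ref{l.liao}. After conjugating by diffeomorphisms $C^2$-close to the identity, we may and do consider only fields with the same singularities in $\overline U$ as $X$.

Near a singularity $\sigma\in C$ we use a smooth chart modeled on $T_\sigma M=E^s\oplus E^u$, and we put $A=DX(\sigma)$. Choose an inner product for which $E^s\perp E^u$ and $\langle Ax,x\rangle$ is negative definite on $E^s$ and positive definite on $E^u$. Set
$$|x|=\max(|x^s|,|x^u|),\qquad V_k=V_k(\sigma)=\{|x|\le e^{-k}\}\quad(k\ge0).$$
We scale the charts so that the boxes $V_0(\sigma)$ are small, disjoint and contained in $U$. The \emph{depth} $D_\sigma$ is $-\log|x|$ on $V_0$, and $0$ elsewhere.

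For $Y\in\cU$, inside $V_0$, the norm $|x^s|$ decreases exponentially where $|x^s|\ge|x^u|$, and $|x^u|$ increases exponentially where $|x^u|\ge|x^s|$. So during a passage through $V_0$ the depth rises to a single \emph{peak} and then falls. It does both at a speed in $[1/\ell,\ell]$, for a uniform constant $\ell$.

Given $G>0$, a \emph{$k$-excursion} is an orbit arc in $U$ from a point $b\in\partial V_k$ to a point $a\in\partial V_k$, otherwise disjoint from $V_k$, such that the backward orbit of $b$ and the forward orbit of $a$ both reach $V_{k+G}$ before leaving $V_k$.

\begin{lemm}[Surgery]\label{l.surgery}
Given $\cU$, there are $\kappa,G>0$ and a neighborhood $\cV\subset\cU$ of $X$ with the following property. Let $k\ge G$. Suppose that $Y\in\cU$ agrees on $V_k\setminus V_{k+G}$ with a field in $\cV$, and has a $k$-excursion from $b$ to $a$. Then the sets
$$P^s=\{u\in E^s:|u-e^ka|<\kappa\},\qquad P^u=\{v\in E^u:|v-e^kb|<\kappa\}$$
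are nonempty, and there are fields $Z\in\cU$, depending continuously on $(u,v,\tau)\in P^s\times P^u\times[G,\infty)$, such that:
\begin{itemize}
\item $Z=Y$ outside $V_k$;
\item the $Z$-orbit of $a$ stays in $V_k$ until it reaches $b$, at time $\tau$;
\item for $1\le t\le\tau-1$ this orbit is $e^{-k}(e^{tA}u+e^{(t-\tau)A}v)$, and $Z(x)=Ax$ near this piece.
\end{itemize}
\end{lemm}

Thus $Z$ \emph{closes} the excursion into a periodic orbit.

\begin{proof}
Dilate by $e^k$, so that $V_k$ becomes the unit box. Below, ``close'' and ``small'' refer to errors that tend to $0$, uniformly in all the data, as $\kappa\to0$, $G\to\infty$ and $\cV$ shrinks.

On the shell $e^{-G}<|x|\le1$ the field $Y$ is $C^1$-close to $A$. The forward orbit of $a$ stays there for time at least $G/\ell$, so $a$ is close to $E^s$. Likewise $b$ is close to $E^u$. Hence $P^s$ and $P^u$ are nonempty if $G$ and $\cV$ are chosen after $\kappa$.

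Fix $r<1$ larger than $\|e^A|_{E^s}\|$ and $\|e^{-A}|_{E^u}\|$. With a fixed cutoff function, form a field $Y_0$ that equals $A$ on $\{|x|\le r\}$, equals $Y$ near the boundary of the box and outside it, and is $C^1$-close to $A$ on the box.

Define a curve $c\colon[0,\tau]\to T_\sigma M$ by modifying $e^{tA}u+e^{(t-\tau)A}v$ at its ends. On $[0,1]$, interpolate from the $Y$-orbit starting at $a$ to this linear orbit, using a fixed cutoff in $t$ that is constant near $0$ and $1$. On $[\tau-1,\tau]$, interpolate in the same way to the $Y$-orbit ending at $b$. The two end pieces of $c$ are $C^2$-close to $e^{tA}u$ and $e^{(t-\tau)A}v$. So the defect $w=\dot c-Y_0(c)$ is $C^1$-small, and it has compact support in $(0,1)\cup(\tau-1,\tau)$.

On $[0,1]$ the function $|c^s(t)|$ decreases from $1$, with derivative bounded away from zero. Define $t(x)\in[0,1]$ by $|c^s(t(x))|=|x^s|$, and add to $Y_0$ the field $\zeta(x^u)\,w(t(x))$, extended by zero. Here $\zeta$ is a fixed bump function supported in $\{|x^u|<1\}$ and equal to $1$ on $\{|x^u|\le1/2\}$. This correction is $C^1$-small, cancels the defect on $[0,1]$, and vanishes near the rest of $c$. Add the symmetric correction for $[\tau-1,\tau]$.

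The resulting field $Z$ has $c$ as an orbit and depends continuously on the parameters. After undoing the dilation, both $Z$ and $X$ are $C^1$-close to $A$ on $V_k$. Hence $Z\in\cU$.
\end{proof}

\begin{lemm}\label{l.index}
In the situation of Lemma~\ref{l.surgery}, $\sv(\sigma)\ne0$ and all the closed orbits have index $\Ind(\sigma)$. If $\sv(\sigma)>0$, then $\lambda_s$ is simple, and $P^s$ is disjoint from the space $E^{ss}$ of the exponents $\lambda_1,\dots,\lambda_{s-1}$.
\end{lemm}

\begin{proof}
The closed orbits are hyperbolic and the parameter set is connected, so they have a common index $i$. Fix $u,v$ and let $\tau\to\infty$. The velocity of the linear orbit is a multiple of $p_t+q_t$, where
$$p_t=e^{tA}Au\in E^s,\qquad q_t=e^{(t-\tau)A}Av\in E^u .$$
The rest of the closed orbit has bounded duration. So, up to bounded factors with bounded inverses, the linear Poincar\'e map over one period is the map
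$$\Psi\colon T_\sigma M/\RR(p_0+q_0)\to T_\sigma M/\RR(p_\tau+q_\tau)$$
induced by $e^{\tau A}$. By Lemma~\ref{l.liao}, $\Psi$ expands a subspace of codimension $i$ by at least a constant times $e^{\eta\tau}$. Hence, for large $\tau$, any subspace on which $\Psi$ has norm at most $e^{o(\tau)}$ has dimension at most $i$.

The space $(E^s\cap p_0^\perp)\oplus\RR q_0$ has dimension $s$ and is almost orthogonal to $p_0+q_0$. Its first summand is contracted, so $i\ge s-1$. On the second, $\Psi$ sends $q_0$ to $q_\tau\equiv-p_\tau$. For $u,v$ outside proper subspaces,
$$|p_\tau|/|q_0|=e^{\sv(\sigma)\tau+o(\tau)} .$$
So $i\ge s$ if $\sv(\sigma)\le0$. Reversing time, we get $i\le s$ always, and $i\le s-1$ if $\sv(\sigma)\ge0$. This proves the first assertion.

Now let $\sv(\sigma)>0$, and let $u\in P^s$ be arbitrary. Consider the time $t$ at which $|p_t|=|q_t|$. Both $t$ and $\tau-t$ tend to infinity. Along a subsequence, the flow direction at that time converges to a line $L=\RR(p+q)$, with unit vectors $p\in E^s$ and $q\in E^u$. By Lemma~\ref{l.liao}, the $e^{tA}$-orbit of $L$ carries a dominated splitting $E\oplus F$ of index $s-1$. Denote projection to $\cN_L$ by brackets.

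In backward time the vectors of $[E^u]$ tend to zero. All other vectors tend to infinity, since they have nonzero image in $E^s/\RR p$. As $\dim F=\dim E^u$, domination forces $F=[E^u]$. In particular $[p]=-[q]\in F$.

In forward time, likewise, the vectors of $[E^s]$ tend to zero and all others tend to infinity. The vectors of $E$ decay exponentially faster than $[p]$, so $E=[E_0]$ for a hyperplane $E_0\subset E^s$. Since $e^{tA}L$ approaches $E^u$, the norm of $\psi^t[w]$ is comparable to $|e^{tA}w|$ for $w\in E^s$ and $t\ge0$. Thus every nonzero vector of $E_0$ has a smaller Lyapunov exponent than $p$. It follows that $\lambda_s$ is simple and $p\notin E^{ss}$. As $E^{ss}$ is closed and invariant, $u\notin E^{ss}$.
\end{proof}

We recover in particular the fact, due to \cite{SGW}, that the singularities are Lorenz-like.

\begin{coro}\label{c.sing}
Let $C$ be nontrivial and let $\sigma\in C$ be a singularity. Then $\sv(\sigma)\ne0$, and:
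\begin{itemize}
\item[(a)] every point of $W^u(\sigma)\cap C$ is a limit of periodic points of index $\Ind(\sigma)$ of fields $Y_n\to X$;
\item[(b)] if $\sv(\sigma)>0$, then $\lambda_s$ is simple and every line of $B(X,C)$ at $\sigma$ lies in the space $E^{cu}$ of the exponents $\lambda_s,\dots,\lambda_d$. The symmetric statement holds if $\sv(\sigma)<0$.
\end{itemize}
\end{coro}

\begin{proof}
By (C3), Corollary~\ref{c.loop} and (C2), fields arbitrarily close to $X$ have a homoclinic loop in $U$ passing close to any given point of $W^u(\sigma)\cap C$. A loop contains a $k$-excursion for every large $k$. Lemmas~\ref{l.surgery} and~\ref{l.index}, with $\cU$ arbitrarily small, give $\sv(\sigma)\neq0$, item (a), and the simplicity in (b).

Let $\sv(\sigma)>0$. If $W^{ss}(\sigma)\cap C\ne\{\sigma\}$, we can take the loop in the continuation of $W^{ss}(\sigma)$. If the field is close enough to $X$ and $k$ is large, then $P^s$ meets $E^{ss}$, contrary to Lemma~\ref{l.index}. So $W^{ss}(\sigma)\cap C=\{\sigma\}$, and the center space lies in $E^{cu}$.

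Finally, suppose that regular points $x_n\in C$ tend to $\sigma$ and that $\RR X(x_n)$ tends to a line outside $E^{cu}$. Since $X(x)=Ax+o(|x|)$, the $x_n$ eventually lie in a cone $\{|x^{cu}|\le c|x^{ss}|\}$. For adapted norms and within a small ball, this cone is backward invariant and $|x^{ss}|$ grows exponentially in backward time on it. Follow $x_n$ backward to the boundary of the ball and take a limit. We get a regular point of $C$ whose forward orbit stays in the cone and the ball. Such a point lies in $W^{ss}(\sigma)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.hom}]
A trivial class is a hyperbolic critical element, so assume that $C$ is nontrivial. Let $i$ be the index of homogeneity. By Corollary~\ref{c.sing}(a), every singularity of $C$ has periodic index $i$. Let $S_-$ and $S_+$ consist of those with negative and positive saddle value.

\emph{Domination.} By (C3), the regular nonperiodic points are dense in $C$. By Lemma~\ref{l.BC}, each of them lies on periodic orbits of fields $Y_n\to X$. These orbits have index $i$ by (C2), and their periods tend to infinity. So Lemma~\ref{l.liao} gives a dominated splitting of index $i$ over the closure of the regular lines of $B(X,C)$.

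At $\sigma\in S_+$, over the lines $L\subset E^{cu}$, the splitting
$$\cN_L=[E^{ss}]\oplus E^{cu}/L$$
is dominated of index $s-1=i$. The case of $S_-$ is symmetric. These finitely many invariant sets cover $B(X,C)$, by Corollary~\ref{c.sing}(b). By uniqueness, their splittings fit together into a dominated splitting $E\oplus F$.

\emph{Contraction and expansion.} Let $\mu$ be an ergodic measure on $B(X,C)$. We show that the exponents of $h_-^t\psi^t|_E$ are negative and those of $h_+^t\psi^t|_F$ are positive.

Suppose that $\mu$ lies over a singularity, say $\sigma\in S_+$. Then $h_-^t=1$, and $E=[E^{ss}]$ is contracted. For $w\in F(L)$, the growth of $h^t_+\psi^tw$ is the growth of area on the plane $L+\RR w\subset E^{cu}$. Its exponent is at least $\lambda_s+\lambda_{s+1}>0$.

Otherwise $\mu$ is a measure on the regular part of $C$. There $h_\pm^t$ has the form $g(\varphi^tx)/g(x)$, so its exponent is zero by Poincar\'e recurrence. If $\mu$ is periodic, its orbit is hyperbolic of index $i$ and we are done. If not, Lemma~\ref{l.ergodic} approximates $\mu$ by periodic orbits $\gamma_n$ of fields $Y_n\to X$, of index $i$ and with periods tending to infinity. The functions $\log\|\psi^T_{Y_n}|_{N^s}\|$ are uniformly bounded. By domination, their values at $x_n\in\gamma_n$ tend to $\log\|\psi^T|_{E(x)}\|$ whenever $x_n$ tends to a regular point $x\in C$. So \eqref{e.liao} passes to the limit:
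$$\int\log\|\psi^T|_E\|\,d\mu\le-\eta T .$$
Hence the exponents along $E$ are negative. Reversing time treats $F$.
\end{proof}

\section{Homogeneity in dimension three}\label{S.three}

In dimension three, a hyperbolic periodic orbit has index $1$ unless it is a sink of the field or of its opposite. So Theorem~\ref{T.three} will follow from the next statement, which holds in any dimension. We keep the setting of Section~\ref{S.hom}.

\begin{prop}\label{p.sinks}
If sinks of fields $Y_n\to X$ accumulate at a point of $C$, then $X$ is homogeneous of index $d-1$ in a neighborhood of $C$.
\end{prop}

\begin{rema}\label{r.loop}
Such a class need not be trivial. Take a flow on $S^2$ whose chain recurrent set consists of finitely many hyperbolic singularities and one homoclinic loop, at a saddle of negative divergence. Extend it to $S^3$ with two repelling singularities, so that $S^2$ is strongly attracting. The only invariant probability measure on the loop is the Dirac mass at the saddle, so areas are uniformly contracted near the loop. By \eqref{e.area}, all periodic orbits of nearby fields are sinks, and the field is star. Opening the loop on the appropriate side does create sinks, which converge to it.
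\end{rema}

We start with a weak form of an estimate of Liao \cite{L2}; see also \cite{GY}.

\begin{lemm}\label{l.step}
Given $t,\eps>0$, there is $\delta>0$ such that the following holds for all $Y$ close enough to $X$. If $x$ is regular and $d(x,y)\le\delta\|Y(x)\|$, then for some $|\theta|\le\eps$,
$$d(\varphi_Y^tx,\varphi_Y^{t+\theta}y)\le e^\eps\,\|\psi^t_{Y,x}\|\,d(x,y).$$
\end{lemm}

\begin{proof}
Put $r=d(x,y)$ and use normal coordinates centered at $x'=\varphi_Y^tx$. Write $\varphi_Y^ty=w-\theta Y(x')$ with $w\perp Y(x')$. Then
$$\|w\|\le(\|\psi^t_{Y,x}\|+o(1))\,r,\qquad|\theta|\,\|Y(x')\|=O(r),$$
uniformly as $\delta\to0$ and $Y\to X$. Since $\|Y(x')\|$ is comparable to $\|Y(x)\|$, we have $\theta=O(\delta)$. During time $\theta$ the orbit of $\varphi_Y^ty$ has speed $O(\|Y(x')\|)$. It therefore stays within $O(r)$ of $x'$, where $Y=Y(x')+O(r)$. Hence $\varphi_Y^{t+\theta}y=w+O(\delta r)$. This suffices, because $\|\psi^t_{Y,x}\|$ is bounded away from zero.
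\end{proof}

For a periodic orbit $\gamma$, put $H_\sigma(\gamma)=\max_\gamma D_\sigma$ and $H(\gamma)=\max_\sigma H_\sigma(\gamma)$. A maximum over the empty set is $0$. The next lemma says that a long sink must pass exponentially close to a singularity: much of it is isolated from its other strands, and this takes room.

\begin{lemm}[Packing]\label{l.packing}
If $\cU$ is small, there is $K$ such that every sink $\gamma$ of a field $Y\in\cU$ has period $\pi\le K(1+H(\gamma))$.
\end{lemm}

\begin{proof}
We may assume that $\pi\ge T$. The fields in $\cU$ are uniformly Lipschitz, so there is $\omega\in(0,T/2)$ such that
\begin{equation}\label{e.short}
d(x,\varphi_Y^tx)\ge\tfrac12|t|\,\|Y(x)\|\qquad\text{for }|t|\le\omega .
\end{equation}
Apply Lemma~\ref{l.step} with time $T$ and $\eps=\frac12\min(\omega,\eta T)$, taking $\delta\le\omega/4$. Parametrize $\gamma$ by time $t\in\RR/\pi\ZZ$, and define the positive functions
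$$m(t)=\min\Big\{\delta,\ \min_{|t'-t|\ge\omega}\frac{d(\gamma(t),\gamma(t'))}{\|Y(\gamma(t))\|}\Big\},\qquad
f(t)=e^\eps\,\|\psi^T_{Y,\gamma(t)}\|\,\frac{\|Y(\gamma(t))\|}{\|Y(\gamma(t+T))\|}.$$
Here $|t'-t|$ is the distance in $\RR/\pi\ZZ$. We have $|\log f|\le K_0$ for a uniform $K_0$, and $\int\log f\le-\eta T\pi/2$ by \eqref{e.liao}.

If $m(t)<\delta$, then $m(t+T)\le f(t)m(t)$. Indeed, Lemma~\ref{l.step}, applied to a minimizing $t'$, gives a time $t''$ with $|t''-(t+T)|\ge\omega/2$ and
$$\frac{d(\gamma(t+T),\gamma(t''))}{\|Y(\gamma(t+T))\|}\le f(t)m(t).$$
The left side is at least $m(t+T)$: by definition if $|t''-(t+T)|\ge\omega$, and by \eqref{e.short} otherwise.

On the set $J=\{m=\delta\}$ we simply have $m(t+T)\le m(t)$. Therefore
$$0=\int\log\frac{m(t+T)}{m(t)}\,dt\le\int_{\{m<\delta\}}\log f\,dt\le-\frac{\eta T\pi}2+K_0|J| .$$
So $J$ contains at least $c\pi$ times that are pairwise $\omega$ apart, for a uniform $c>0$. Any two of the corresponding points $x,x'$ satisfy $d(x,x')\ge\delta\|Y(x)\|$.

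A shell $V_j\setminus V_{j+1}$ has diameter $O(e^{-j})$, and on it $\|Y\|$ is at least a constant times $e^{-j}$. So it contains a uniformly bounded number of these points. The same holds for the part of $U$ outside the boxes $V_0$. Since $\gamma$ meets only $O(1+H(\gamma))$ shells with $j$ an integer, the lemma follows.
\end{proof}

Let $\Sigma$ be the set of singularities of $C$ with $\dim E^u=1$ and negative saddle value. These are the saddles of periodic index $d-1$, and at each of them $\wedge^2D\varphi^t$ is contracting. Put $D_\Sigma=\max_{\sigma\in\Sigma}D_\sigma$. The surgery turns the bound on whole sinks into a bound on their arcs.

\begin{lemm}\label{l.arcs}
There are $K'$ and a neighborhood $\cV$ of $X$ such that every simple arc $\beta$ of a sink of a field $Y\in\cV$ has duration at most $K'(1+\max_\beta D_\Sigma)$.
\end{lemm}

\begin{proof}
Fix $\cU$ and $K$ as in Lemma~\ref{l.packing}, and then $G$ and $\cV$ as in Lemma~\ref{l.surgery}, valid for all the singularities of $C$. Call a pair $(Z,\gamma)$ \emph{admissible} if $Z\in\cU$, if $\gamma$ is a sink of $Z$ containing the parametrized arc $\beta$, and if
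$$Z=Y\quad\text{outside}\quad\bigcup_{\sigma\in\Sigma}V_{H_\sigma(\gamma)/2}(\sigma).$$
The given field and sink form an admissible pair. Choose an admissible pair whose period $\pi$ exceeds the infimum by less than $1$, and put $H=H(\gamma)$. By Lemma~\ref{l.packing}, it suffices to show that $H\le4\max_\beta D_\Sigma$ whenever $H$ exceeds a large constant independent of $Y$ and $\beta$.

So let $H$ be large, and let $\sigma$ satisfy $H_\sigma(\gamma)=H$. A passage near $\sigma$ with peak at least $H/4$ lasts at least $H/2\ell$. Since $\pi\le2KH$, there are at most $N=\lceil4K\ell\rceil$ such passages. Hence every subinterval of $[H/4,H]$ of length $R=2G(N+1)$ contains an interval $[k,k+G]$ free of peaks at $\sigma$. For such a $k$, the part of $\gamma$ outside $V_k(\sigma)$ consists of at most $N$ arcs, and each is a $k$-excursion. We use this twice.

\emph{First, $\sigma\in\Sigma$.} Otherwise $Z=Y$ on $V_0(\sigma)$. Take $[k,k+G]\subset[H-R,H]$, and close each excursion separately by Lemma~\ref{l.surgery}, with $\tau=G$. By Lemma~\ref{l.index}, none of the resulting orbits $\gamma_j$ is a sink. So $\int_{\gamma_j}\log\|\psi^T\|\,dt\ge0$, by submultiplicativity of the norm. Now $\gamma$ spends time at most $2N\ell R$ in $V_k$, each $\gamma_j$ spends time $G$ there, and the fields agree outside $V_k$. Therefore
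$$\int_\gamma\log\|\psi^T\|\,dt=\sum_j\int_{\gamma_j}\log\|\psi^T\|\,dt+O(1)\ge-O(1),$$
with uniform constants. As $\pi\ge H/\ell$ is large, this contradicts \eqref{e.liao}.

\emph{Second, $H\le4\max_\beta D_\Sigma$.} Otherwise take $[k,k+G]\subset[H/4,H/3]$. Then $Z=Y$ on $V_k\setminus V_{k+G}$, and $\beta$ lies in a single $k$-excursion. Close that excursion with $\tau=G$. Since $\sigma\in\Sigma$, Lemma~\ref{l.index} shows that the new orbit $\gamma'$ is a sink. We have $H_\sigma(\gamma')\le k+\ell G\le2k$, and the maximal depths at the other singularities have not increased. So the new pair is admissible. Its period is smaller than $\pi$ by at least $H/\ell-G\ge1$, contrary to the choice of $\gamma$.
\end{proof}

The last lemma involves no perturbation.

\begin{lemm}\label{l.attract}
Let $\Lambda\subset C$ be a nonempty compact invariant set on which $\wedge^2D\varphi^t$ is uniformly contracting. Suppose that every singularity $\sigma\in\Lambda$ belongs to $\Sigma$ and satisfies $W^u(\sigma)\cap C\subset\Lambda$. Then $\Lambda=C$.
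\end{lemm}

\begin{proof}
Let $\rho(x)=\|X(x)\|\,d(x,\Lambda)$. On a small compact neighborhood of $\Lambda$ this function vanishes only on $\Lambda$. We will find $T_1,T_2>0$ such that every $x\in C\setminus\Lambda$ close to $\Lambda$ satisfies
$$\rho(\varphi^tx)\le\rho(x)/2\quad\text{for }t=T_1\text{ or }t=T_2 .$$
Iterating shows that $\Lambda$ is asymptotically stable in $C$, and then $\Lambda=C$ by (C1).

Choose $T_1$ with $\|\wedge^2D\varphi^{T_1}\|<1/4$ near $\Lambda$. Let $\delta$ be given by Lemma~\ref{l.step} for time $T_1$ and $\eps=\log2$. If $d(x,\Lambda)\le\delta\|X(x)\|$, that lemma and \eqref{e.area} give
$$\rho(\varphi^{T_1}x)\le2\,\|X(\varphi^{T_1}x)\|\,\|\psi_x^{T_1}\|\,d(x,\Lambda)\le\rho(x)/2 .$$

If $d(x,\Lambda)>\delta\|X(x)\|$, then $x$ is close to a singularity $\sigma\in\Lambda$. Use $C^1$ coordinates, tangent to the previous ones at $\sigma$, in which the local invariant manifolds are $E^s$ and $E^u$. We have $\rho(x)\ge\delta\|X(x)\|^2\ge c|x|^2$ for a constant $c>0$.

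The hyperplane $E^s$ has two sides. If $C$ accumulates at $\sigma$ from one side, then the branch of $W^u(\sigma)$ on that side lies in $C$, and hence in $\Lambda$. So for every $y\in C$ near $\sigma$ the point $(0,y^u)$ belongs to $\Lambda$, and $\rho(y)\le c'|y|\,|y^s|$ for a constant $c'$. For fixed $t$, linearizing $\varphi^t$ at $\sigma$ gives
$$\rho(\varphi^tx)\le\big(c'\,\|e^{tA}\|\,\|e^{tA}|_{E^s}\|+o(1)\big)\,|x|^2\qquad\text{as }x\to\sigma\text{ in }C .$$
The product of the two norms tends to zero as $t\to\infty$, because $\lambda_d+\lambda_{d-1}=\sv(\sigma)<0$. So any sufficiently large $T_2$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.sinks}]
Let $\Lambda$ be the set of points of $C$ that are limits of points on sinks of fields tending to $X$. It is nonempty, compact and invariant. No periodic orbit lies inside a box $V_0$, so by (C2) the class $C$ is not a single singularity.

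If some such sequence of sinks has bounded periods, it accumulates on a periodic orbit of $X$ in $C$. This orbit is hyperbolic, hence a sink, hence equal to $C$, and the conclusion is clear. So assume that the periods always tend to infinity. Lemma~\ref{l.arcs} then gives, in the limit,
$$t\le K'\Big(1+\max_{0\le t'\le t}D_\Sigma(\varphi^{t'}x)\Big)\qquad\text{for all }x\in\Lambda\setminus\Sigma\text{ and }t>0 .$$

Suppose that an ergodic measure on $\Lambda$ gives no mass to $\Sigma$. Since $D_\Sigma$ is Lipschitz along orbits, Birkhoff's theorem shows that $D_\Sigma(\varphi^tx)/t$ converges almost everywhere. By recurrence the limit is zero, which contradicts the inequality above. So the ergodic measures on $\Lambda$ are Dirac masses at points of $\Sigma$.

In particular $C$ is nontrivial, all singularities of $\Lambda$ lie in $\Sigma$, and $\wedge^2D\varphi^t$ is uniformly contracting on $\Lambda$. By Corollary~\ref{c.sing}(a), $W^u(\sigma)\cap C\subset\Lambda$ for every $\sigma\in\Sigma$. Lemma~\ref{l.attract} gives $\Lambda=C$.

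Hence there is $t>0$ such that $\|\wedge^2D\varphi_Y^t\|<1/2$ on a fixed neighborhood of $C$, for all $Y$ near $X$. By \eqref{e.area}, every periodic orbit of $Y$ in that neighborhood is a sink.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.three}]
Let $C$ be a class of a star vector field $X$ on a three-manifold. If Proposition~\ref{p.sinks} applies to $X$ or to $-X$, then $X$ is homogeneous near $C$, of index $2$ or $0$. Otherwise all periodic orbits close to $C$ of fields close to $X$ have index $1$. In each case $C$ is multi-singular hyperbolic by Theorem~\ref{T.hom}.
\end{proof}

\end{document}
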